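\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Slab percolation for the Ising model without surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Bodineau's theorem that the FK-Ising model on $\Z^d$, $d\geq3$, percolates in thick slabs throughout its supercritical phase. Earlier proofs establish the positivity of a surface tension, transfer it from wired to free boundary conditions, and then renormalize. We need none of these steps. Instead, we show that a lower bound on the two-point function in a rectangle survives when the rectangle is doubled, up to errors that are summable over scales. The only inputs are Griffiths' inequalities and the Edwards--Sokal coupling.
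\end{abstract}

\section{Introduction}\label{sec:intro}

This note is about the FK-Ising model, that is, the random-cluster model with cluster weight $q=2$, on $\Z^d$ with $d\geq3$. We refer to \cite{Gri06} for background.

For a finite set $\Lambda\subset\Z^d$, let $E(\Lambda)$ be the set of nearest-neighbour edges with both endpoints in $\Lambda$. For $p\in[0,1]$, the \emph{free} measure on $\{0,1\}^{E(\Lambda)}$ is
\[
 \phi^0_{\Lambda,p}(\omega)\propto p^{|\omega|}(1-p)^{|E(\Lambda)|-|\omega|}\,2^{k(\omega)},
\]
where $|\omega|$ counts the open edges and $k(\omega)$ the clusters.\footnote{In \cite{Sev23} the edges leaving $\Lambda$ are kept as well. For a box with free boundary conditions these edges are pendant, so they do not affect the connections between vertices of $\Lambda$.} The \emph{wired} measure is obtained by adding the edges that leave $\Lambda$ and merging their outer endpoints into one vertex. Its limit as $\Lambda\uparrow\Z^d$ is denoted by $\phi^1_p$. Put
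\[
 \Lambda_n\coloneqq\{-n,\dots,n\}^d,\qquad \cS(L,N)\coloneqq\{-L,\dots,L\}^{d-2}\times\{-N,\dots,N\}^2 .
\]
The \emph{critical point} and the \emph{slab threshold} are
\begin{align*}
 p_c&\coloneqq\inf\{p:\ \phi^1_p(0\leftrightarrow\infty)>0\},\\
 \hat p_c&\coloneqq\inf\Big\{p:\ \inf_N\min_{x\in\cS(L,N)}\phi^0_{\cS(L,N),p}(0\leftrightarrow x)>0\text{ for some }L\geq0\Big\}.
\end{align*}
The condition $p>\hat p_c$ is the hypothesis of Pisztora's coarse graining \cite{Pis96}, on which much of the theory of the low-temperature Ising model rests. For Bernoulli percolation, the two thresholds agree by the theorem of Grimmett \& Marstrand \cite{GM90}; see \cite{DERST26} for a recent proof. The Ising case is due to Bodineau \cite{Bod05}, and it is the result that we reprove.

\begin{theorem}\label{thm:main}
For the FK-Ising model in every dimension $d\geq3$, the thresholds $\hat p_c$ and $p_c$ are equal.
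\end{theorem}

The proofs of Theorem~\ref{thm:main} that we know of have three steps. The first is the positivity of the wired surface tension, due to Lebowitz \& Pfister \cite{LP81}. The second passes to free boundary conditions, using a uniqueness theorem for Gibbs measures on a half-space. The third builds an infinite cluster in a slab. Bodineau does this by dynamic renormalization, and Severo \cite{Sev23}, more simply, by a cluster-merging argument of Benjamini \& Tassion \cite{BT17} followed by static renormalization. The extensions to real-valued spins in \cite{GPPS25,GKPPS26} keep this plan and give new treatments of the second step.

We work only with spin correlations. Let $\avg{\cdot}_{\Lambda,\beta}$ be the free Ising measure on $\{\pm1\}^\Lambda$, with weights $\exp(\beta\sum_{uv\in E(\Lambda)}\sigma_u\sigma_v)$. Let $\avg{\cdot}^+_{\Lambda,\beta}$ be the measure with plus boundary conditions, and let $\avg{\cdot}_\beta$ and $\avg{\cdot}^+_\beta$ be their infinite-volume limits. For $p=1-e^{-2\beta}$, the Edwards--Sokal coupling \cite[Chapters 1 and 4]{Gri06} gives
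\begin{equation}\label{eq:ES}
 \phi^0_{\Lambda,p}(x\leftrightarrow y)=\avg{\sigma_x\sigma_y}_{\Lambda,\beta},\qquad \phi^1_p(0\leftrightarrow\infty)=\avg{\sigma_0}^+_\beta .
\end{equation}
Thus $p_c=1-e^{-2\beta_c}$, where $\beta_c\coloneqq\inf\{\beta:\avg{\sigma_0}^+_\beta>0\}$. Our starting point is a classical fact: the free state has long-range order.

\begin{theorem}[\cite{Leb77}]\label{thm:LRO}
If $\beta>\beta_c$, then $\inf_{x\in\Z^d}\avg{\sigma_0\sigma_x}_\beta>0$.
\end{theorem}

Its short proof is recalled in Appendix~\ref{sec:appendix}. The content of this note is the passage from $\Z^d$ to slabs.

\begin{theorem}\label{thm:slab}
Let $0<\beta<\beta'$ and suppose that $\inf_{x\in\Z^d}\avg{\sigma_0\sigma_x}_\beta>0$. Then there is $L\geq0$ such that
\[
 \inf_N\min_{x\in\cS(L,N)}\avg{\sigma_0\sigma_x}_{\cS(L,N),\beta'}>0 .
\]
\end{theorem}

By \eqref{eq:ES}, these two theorems give $\hat p_c\leq p_c$. The reverse inequality is immediate, because $\phi^1_p$ dominates every free measure. So Theorem~\ref{thm:main} follows.

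Here is the idea behind Theorem~\ref{thm:slab}. The function $D(x,y)=-\log\avg{\sigma_x\sigma_y}$ is a distance, and we want slabs to have bounded diameter. Take a rectangle $R$ with $h$ rows, glue it to its mirror image $\bar R$, and let $x\in R$ have image $\bar x$. Since $\avg{\sigma_x\sigma_{\bar x}}$ lies in $[0,1]$, its derivative in $\beta$ is at most $1/\eps$ somewhere in any interval of length $\eps$. By an inequality of Ginibre, this derivative controls the total variation of the odd function $D(\bar x,\cdot)-D(x,\cdot)$. The variation is shared among $h$ rows, so the function is of order $1/(\eps h)$ on average. In other words, $x$ is on average almost as close to $\bar R$ as it is to $R$. With $\eps\approx h^{-1/2}$, both this error and the increase of $\beta$ are summable over dyadic scales. The thickness of the slab serves only to start the induction.

Two ideas are borrowed. Differentiating in $\beta$ and summing Ginibre's inequality along lines is the mechanism of \cite{LP81}. We apply it to a free two-point function rather than to a ratio of partition functions. Carrying a two-point lower bound from scale to scale at the price of a summable sprinkling is the principle of the ``snowballing'' method of Easo \& Hutchcroft \cite{EH23} for Bernoulli percolation, which uses different tools.

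\begin{remark}
Our argument is specific to $q=2$. It does not recover the conditional result of \cite{Sev23} that, for every $q\geq1$, a positive free surface tension implies slab percolation at all larger values of $p$.
\end{remark}

\section{From long-range order to slab percolation}

This section proves Theorem~\ref{thm:slab}. We use Griffiths' inequalities \cite[Chapter 3]{FV17}. They state that for the Ising model with weights $\exp(\sum_{uv}J_{uv}\sigma_u\sigma_v)$ on a finite graph, with all $J_{uv}\geq0$, the products $\sigma_A=\prod_{x\in A}\sigma_x$ satisfy
\[
 \avg{\sigma_A}\geq0,\qquad \avg{\sigma_A;\sigma_B}\coloneqq\avg{\sigma_A\sigma_B}-\avg{\sigma_A}\avg{\sigma_B}\geq0 .
\]
In particular, $\avg{\sigma_A}$ is non-decreasing in each coupling. For a box $\Lambda$, points $x,y\in\Lambda$ and $\beta>0$, define
\[
 D_{\Lambda,\beta}(x,y)\coloneqq-\log\avg{\sigma_x\sigma_y}_{\Lambda,\beta}\geq0 .
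\]
By Griffiths' inequalities, $D_{\Lambda,\beta}$ satisfies the triangle inequality and is non-increasing in $\Lambda$ and in $\beta$. Comparison with a single edge shows that it is at most $-\log\tanh\beta$ for neighbouring points.

\subsection{Doubling with sprinkling}

We first recall the correlation inequality that we need, together with its proof.

\begin{lemma}[\cite{Gin70,Leb77}]\label{lem:ginibre}
Let $\avg{\cdot}$ and $\avg{\cdot}'$ be Ising measures on the same finite graph, with couplings $J\geq J'\geq0$ respectively. For any vertices $x,y,u,v$, not necessarily distinct,
\[
 \big|\avg{\sigma_x\sigma_u}\avg{\sigma_y\sigma_v}'-\avg{\sigma_x\sigma_v}\avg{\sigma_y\sigma_u}'\big|
 \leq\avg{\sigma_x\sigma_y\sigma_u\sigma_v}-\avg{\sigma_x\sigma_y}\avg{\sigma_u\sigma_v}' .
\]
\end{lemma}

\begin{proof}
Sample $\sigma$ and $\sigma'$ independently from the two measures, and set $\tau_z=\sigma_z\sigma'_z$. Given $\tau$, the configuration $\sigma$ is an Ising model with couplings $J_{zz'}+J'_{zz'}\tau_z\tau_{z'}\geq0$. Hence $\mathbb E[\sigma_x\sigma_y\sigma_u\sigma_v\mid\tau]\geq0$, and so
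\[
 \mathbb E\big[\sigma_x\sigma_y\sigma_u\sigma_v\,(1-\tau_u\tau_v)(1\pm\tau_y\tau_v)\big]\geq0 .
\]
Expanding the product, for each of the two signs, gives the claim.
\end{proof}

Fix $L\geq0$ and identify $\Z^2$ with $\{0\}^{d-2}\times\Z^2$. For a rectangle $R\subset\Z^2$ with $w$ columns and $h$ rows, consider the thickened box $R_L\coloneqq R+\Lambda_L\subset\Z^d$ and set
\[
 F_\beta(w,h)\coloneqq\max_{x\in R}\ \frac1{|R|}\sum_{u\in R}D_{R_L,\beta}(x,u).
\]
By the symmetries of the lattice, this does not depend on the position of $R$, and $F_\beta(w,h)=F_\beta(h,w)$. Averaging the triangle inequality over the intermediate point $u\in R$ gives
\begin{equation}\label{eq:diam}
 D_{R_L,\beta}(x,y)\leq2F_\beta(w,h)\qquad\text{for all }x,y\in R.
\end{equation}
The next proposition is the main step. Its constants do not depend on $L$.

\begin{proposition}\label{prop:double}
For all $w,h\geq1$ and $\beta,\eps>0$,
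\[
 F_{\beta+\eps}(2w,h)\leq F_\beta(w,h)+\frac{e^{8F_\beta(w,h)}}{\eps h\tanh^2\beta}.
\]
\end{proposition}

\begin{proof}
Write $F=F_\beta(w,h)$ and $R=\{1,\dots,w\}\times\{1,\dots,h\}$. Let $u\mapsto\bar u$ be the reflection of $\Z^d$ that acts on $\Z^2$ by $(i,j)\mapsto(1-i,j)$ and fixes the other coordinates. The rectangle $T\coloneqq R\cup\bar R$ has $2w$ columns and $h$ rows, and $T_L$ is invariant under the reflection. It therefore suffices to bound the average of $D_{T_L,\beta+\eps}(x,\cdot)$ over $T$ for a fixed $x\in R$.

By the mean value theorem, there is $b\in(\beta,\beta+\eps)$ such that
\begin{equation}\label{eq:mvt}
 \sum_{uv\in E(T_L)}\avg{\sigma_x\sigma_{\bar x};\sigma_u\sigma_v}_{T_L,b}=\frac{\mathrm d}{\mathrm db}\avg{\sigma_x\sigma_{\bar x}}_{T_L,b}\leq\frac1\eps .
\end{equation}
From now on write $\avg{\cdot}=\avg{\cdot}_{T_L,b}$ and $D=D_{T_L,b}$. By monotonicity, $D\leq D_{R_L,\beta}$ on $R\times R$. So by \eqref{eq:diam} and symmetry, both $R$ and $\bar R$ have $D$-diameter at most $2F$. As they are joined by an edge,
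\begin{equation}\label{eq:apriori}
 D\leq K\coloneqq4F-\log\tanh\beta\qquad\text{on }T\times T.
\end{equation}

For $u\in T$, let
\[
 f(u)\coloneqq D(\bar x,u)-D(x,u)=D(x,\bar u)-D(x,u).
\]
For an edge $uv\in E(T)$ we have
\[
 f(u)-f(v)=\log\big(\avg{\sigma_x\sigma_u}\avg{\sigma_{\bar x}\sigma_v}\big)-\log\big(\avg{\sigma_x\sigma_v}\avg{\sigma_{\bar x}\sigma_u}\big).
\]
By \eqref{eq:apriori}, both products are at least $e^{-2K}$, and the logarithm is $e^{2K}$-Lipschitz on $[e^{-2K},\infty)$. Lemma~\ref{lem:ginibre} with $J'=J$ and $y=\bar x$ thus gives
\[
 |f(u)-f(v)|\leq e^{2K}\avg{\sigma_x\sigma_{\bar x};\sigma_u\sigma_v}.
\]
Let $V_j$ be the sum of $|f(u)-f(v)|$ over the edges of the $j$-th row of $T$. All terms of the sum in \eqref{eq:mvt} are non-negative, so $V_1+\dots+V_h\leq e^{2K}/\eps$.

If $u$ lies in row $j$, then so does $\bar u$, and $2f(u)=f(u)-f(\bar u)\leq V_j$. Pairing each $u\in R$ with $\bar u$, we obtain
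\[
 \frac1{|T|}\sum_{u\in T}D(x,u)=\frac1{|R|}\sum_{u\in R}\Big(D(x,u)+\frac{f(u)}2\Big)\leq F+\frac1{4h}\sum_{j=1}^hV_j\leq F+\frac{e^{2K}}{4\eps h}.
\]
Since $D_{T_L,\beta+\eps}\leq D$ and $e^{2K}=e^{8F}/\tanh^2\beta$, the proposition follows.
\end{proof}

\subsection{Induction on scales}

\begin{proof}[Proof of Theorem~\ref{thm:slab}]
By assumption, there is $a<\infty$ such that $\avg{\sigma_0\sigma_z}_\beta>e^{-a}$ for all $z\in\Z^d$. Set $M\coloneqq e^{8(a+1)}/\tanh^2\beta$ and $\eps_k\coloneqq2^{-k/2}$. Choose $k_0\geq0$ so large that
\[
 s_k\coloneqq2\sum_{j=k_0}^{k-1}\eps_j\leq\min\{\beta'-\beta,\,1/M\}\qquad\text{for all }k\geq k_0 .
\]
Only now do we choose the thickness. Take $L\geq2^{k_0}$ such that $\avg{\sigma_0\sigma_z}_{\Lambda_L,\beta}\geq e^{-a}$ for each of the finitely many $z\in\Lambda_{2^{k_0}}$. Since $R_L\supset x+\Lambda_L$ whenever $x\in R$, monotonicity gives
\begin{equation}\label{eq:base}
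 F_\beta(2^k,2^k)\leq a\qquad\text{for }0\leq k\leq k_0 .
\end{equation}

We claim that
\begin{equation}\label{eq:induction}
 F_{\beta+s_k}(2^k,2^k)\leq a+Ms_k\qquad\text{for all }k\geq k_0 .
\end{equation}
The case $k=k_0$ is \eqref{eq:base}. To go from $k$ to $k+1$, apply Proposition~\ref{prop:double} twice with $\eps=\eps_k$, once in each direction of the plane. In both applications $h\geq2^k$, so that $1/(\eps_kh)\leq\eps_k$, and the inverse temperature is at least $\beta$. Each application therefore adds at most $M\eps_k$, provided that the current value of $F$ is at most $a+1$. This is the case, since that value is at most $a+Ms_k$ before the first application and at most $a+M(s_k+\eps_k)$ before the second. This proves \eqref{eq:induction}.

By \eqref{eq:base}, \eqref{eq:induction} and monotonicity in $\beta$, we have $F_{\beta'}(2^k,2^k)\leq a+1$ for every $k\geq0$. It remains to cover the slab. Let $N\geq L$, $n\coloneqq N-L$ and $B\coloneqq\{-n,\dots,n\}^2$, so that $B_L=\cS(L,N)$. Choose $k$ with $n+1\leq2^k\leq2n+1$. Every $y\in B$ lies, together with $0$, in one of the four $2^k\times2^k$ squares at the corners of $B$. Hence \eqref{eq:diam} and monotonicity in the domain give $D_{\cS(L,N),\beta'}(0,y)\leq2(a+1)$. Finally, every $x\in\cS(L,N)$ is joined to some $y\in B$ by a path of at most $dL$ edges in $\cS(L,N)$, so
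\[
 \avg{\sigma_0\sigma_x}_{\cS(L,N),\beta'}\geq e^{-2(a+1)}(\tanh\beta')^{dL}.
\]
This bound also holds for $N<L$, because $x$ is then within $dL$ steps of $0$.
\end{proof}

\appendix

\section{Long-range order in the free state}\label{sec:appendix}

To keep the note self-contained, we prove Theorem~\ref{thm:LRO} by the argument of Lebowitz \cite{Leb77}. We use the following standard consequences of Griffiths' inequalities \cite[Chapter 3]{FV17}. The free and plus states are invariant under the symmetries of $\Z^d$, their correlations are non-decreasing in the inverse temperature $b$, and for $A\subset\Lambda_n$,
\begin{equation}\label{eq:sandwich}
 0\leq\avg{\sigma_A}_{\Lambda_n,b}\leq\avg{\sigma_A}_b\leq\avg{\sigma_A}^+_b\leq\avg{\sigma_A}^+_{\Lambda_n,b}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:LRO}]
For an edge $uv$, let $g(b)\coloneqq\avg{\sigma_u\sigma_v}^+_b-\avg{\sigma_u\sigma_v}_b\geq0$. This does not depend on the edge. Let $Z^+_{n,b}$ and $Z_{n,b}$ be the plus and free partition functions in $\Lambda_n$, which agree at $b=0$. By \eqref{eq:sandwich}, we have $\frac{\mathrm d}{\mathrm db}\log(Z^+_{n,b}/Z_{n,b})\geq|E(\Lambda_n)|\,g(b)$. The two Hamiltonians differ only on the $2d(2n+1)^{d-1}$ edges leaving $\Lambda_n$, so
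\[
 |E(\Lambda_n)|\int_0^\beta g(b)\,\mathrm db\leq\log\frac{Z^+_{n,\beta}}{Z_{n,\beta}}\leq2d(2n+1)^{d-1}\beta .
\]
Letting $n\to\infty$ shows that $g=0$ almost everywhere on $[0,\beta]$. Fix $b\in(\beta_c,\beta)$ with $g(b)=0$.

Merge the vertices outside $\Lambda_n$ into a single vertex. On the resulting graph, the even correlations of the plus and free measures are those of two Ising models with couplings $J\geq J'\geq0$, where $J'$ vanishes on the edges leaving $\Lambda_n$. Apply Lemma~\ref{lem:ginibre} with $x=y=0$ and let $n\to\infty$. For every edge $uv$, this gives
\[
 \big|\avg{\sigma_0\sigma_u}^+_b\avg{\sigma_0\sigma_v}_b-\avg{\sigma_0\sigma_v}^+_b\avg{\sigma_0\sigma_u}_b\big|\leq g(b)=0 .
\]
All these correlations are positive. So the ratio $\avg{\sigma_0\sigma_u}^+_b/\avg{\sigma_0\sigma_u}_b$ is constant in $u$, and it equals $1$ at $u=0$. Therefore, for every $x\in\Z^d$,
\[
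 \avg{\sigma_0\sigma_x}_\beta\geq\avg{\sigma_0\sigma_x}_b=\avg{\sigma_0\sigma_x}^+_b\geq\big(\avg{\sigma_0}^+_b\big)^2>0,
\]
where we used Griffiths' inequality for the plus state, and then $b>\beta_c$.
\end{proof}

\end{document}
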